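# The Sharp Growth Threshold for First Integrals of Some Higher-Order Painlevé Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the fourth-order Painlevé equation
$$w^{(4)}=5w''(w^2-w')+5w(w')^2-w^5+(\lambda z+\alpha)w+\gamma,\qquad \lambda\ne0 .$$
Christov and Georgiev showed that its Hamiltonian system is not Liouville integrable by rational functions when $\gamma/\lambda$ lies in one of two arithmetic progressions. We prove that, for all parameters, it has no additional first integral at all, even among meromorphic functions of weighted order 5 and minimal type. This bound is sharp. The meromorphic first integrals of order 5 and finite type form a finite extension of the field generated by the Stokes multipliers, which has transcendence degree four. The same results hold, with order $2n+1$ and transcendence degree $2n$, for the $n$-th member of the $\mathrm P_{\rm II}$-hierarchy, for every $n$ and all parameters. The main tool is a lower bound for the volume of invariant analytic hypersurfaces.

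*Mathematics Subject Classification:* 34M55; 37J30; 70H07; 32A22

## 1 Introduction

A differential equation has the Painlevé property if the branch points of its solutions do not move with the initial data. The six classical Painlevé equations and their higher-order analogues have this property, and they can be written as time-dependent Hamiltonian systems. Whether these systems have first integrals depends on the class of functions allowed.

The monodromy data of an associated linear system are transcendental first integrals [8, 12]. In the opposite direction, Morales-Ruiz [15] used differential Galois theory to exclude rational integrability in a particular case of $\mathrm P_{\rm II}$. Żołądek and Filipuk [22] excluded elementary first integrals for the classical equations, apart from known cases of $\mathrm P_{\rm III}$ and $\mathrm P_{\rm V}$. More recent results on the algebraic invariants of these second-order equations are in [3, 17].

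Less is known in higher order. The equation
$$w^{(4)}=5w''(w^2-w')+5w(w')^2-w^5+(\lambda z+\alpha)w+\gamma,\qquad\lambda\neq0,\tag{1.1}$$
is F-XVIII in Cosgrove's list [5]; see also [10, 11]. With $q_1=w$, it is the Hamiltonian system of
$$H=\tfrac12p_2^2-\tfrac16q_2^3+p_1q_2-p_1q_1^2+\tfrac12(\lambda z+\alpha)q_2+\big(\gamma+\tfrac\lambda2\big)q_1 .\tag{1.2}$$
Adding a momentum $F$ conjugate to $z$ gives an autonomous system with three degrees of freedom and Hamiltonian $\hat H=H+F$.

Kudryashov [13] excluded polynomial first integrals of (1.1). Christov and Georgiev [4] proved that $\hat H$ is not Liouville integrable by rational functions when $\gamma/\lambda\in3\mathbb Z\cup(3\mathbb Z-1)$; that is, there are no three independent rational first integrals in involution. They obtained the same conclusion for the second and third members of the $\mathrm P_{\rm II}$-hierarchy with all parameters zero, and conjectured it for the higher members. Stoyanova [21] has treated some Sasano systems in a similar way. These Galoisian proofs need an explicit particular solution, and they concern rational first integrals.

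We determine how fast a first integral must grow. Give the coordinates $x_i$ of $\mathbb C^m$ positive integer weights $k_i$. For an entire function $G$ put
$$\|x\|=\max_i|x_i|^{1/k_i},\qquad M(r,G)=\max_{\|x\|\le r}|G(x)|,\qquad \sigma_\rho(G)=\limsup_{r\to\infty}r^{-\rho}\log M(r,G).$$
A meromorphic function has *finite $\rho$-type* if it is a quotient of two entire functions with $\sigma_\rho<\infty$. It has *minimal $\rho$-type* if both can be taken with $\sigma_\rho=0$. The second class contains the rational functions and all quotients of entire functions of weighted order less than $\rho$. For (1.2) we give $q_1,q_2,p_2,p_1,z,F$ the weights $1,2,3,4,4,6$.

**Theorem 1.1.** *Let $\lambda\ne0$, and let $\alpha,\gamma$ be arbitrary. Every meromorphic first integral of $\hat H$ of minimal $5$-type is a function of $\hat H$. In particular, the system is not Liouville integrable by such functions.*

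Thus we remove the restriction on the parameters in [4], exclude even a single additional integral, and allow transcendental functions. The growth condition cannot be relaxed to finite type.

**Theorem 1.2.** *Under the same assumptions, the Stokes multipliers of the linear system in Section 4 are entire first integrals of (1.2) of finite $5$-type, and four of them are functionally independent. The field of all meromorphic first integrals $\Phi(z,q,p)$ of finite $5$-type is a finite extension of the field that they generate.*

We do not compute the degree of this extension or the Poisson brackets of the multipliers.

No particular solution is used. Following Boutroux [1], we rescale the system to a slow perturbation of a linear flow on abelian varieties, whose action integrals are almost conserved. We then show that an invariant hypersurface which enters this region has large volume. The model for this step is the behaviour of divisors in $(\mathbb C^*)^m$ expressed by the convexity of the Ronkin function [18]. The passage from multiplicity bounds to algebraic dependence is Siegel's method [20].

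Section 2 contains the general obstruction. Theorem 1.1 is proved in Section 3, and Theorem 1.2 in Section 4. In Section 5 we prove both statements for the whole $\mathrm P_{\rm II}$-hierarchy (Theorem 5.1). This includes the non-integrability conjectured in [4].

## 2 Theory

We use standard facts on closed positive currents [6, Chapter III], in particular Jensen's formula and weak compactness under local mass bounds. We also use Lelong's inequality: the volume of a divisor in a ball of fixed radius is at least a positive constant times its multiplicity at the centre. Divisors are analytic and effective, and integrals over them count multiplicities. The Euclidean Kähler form is denoted by $\omega$.

Let $v$ be a polynomial vector field on $\mathbb C^{2n+1}$, with weighted coordinates $x=(z,x_1,\dots,x_{2n})$. Suppose that $vz=1$ and that $z$ has weight $\rho-1$. Let $\delta_r$ multiply each coordinate by $r$ to the power of its weight, and put
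$$\epsilon=r^{-\rho},\qquad v_r=r^{-1}\delta_r^*v,\qquad\text{so that}\quad v_rz=\epsilon .$$
We impose four conditions.

**(H1)** A solution of $v$ that is continued holomorphically along a closed path in the $z$-plane returns to its initial value.

**(H2)** There are a vector field $v^\beta$ and maps $I^\beta,f^\beta\colon\mathbb C^{2n+1}\to\mathbb C^{n+1}$, polynomial in $x$ and in a vector parameter $\beta$. There are also polynomial maps $I_r=(z,I_{r,1},\dots,I_{r,n})$ and values $\beta=\beta(r)\to0$. As $r\to\infty$, locally uniformly in $x$,
$$v_r=v^\beta+O(\epsilon),\qquad I_r=I^\beta+O(\epsilon),\qquad v_rI_r=\epsilon f^\beta+O(\epsilon^2).$$

The other two conditions concern the fibres $Z=(I^\beta)^{-1}(b)$, $b=(b_0,\dots,b_n)$, for all $(\beta,b)$ near some point $(0,b^*)$. All the objects in them must form holomorphic families in $(\beta,b)$.

**(H3)** The value $b$ is regular, and $Z=\mathcal A\setminus\Theta$, where $\mathcal A=\mathbb C^n/\Lambda$ is an abelian variety and $\Theta$ is a divisor. On $Z$ the field $v^\beta$ is a constant vector field $U$, and no orbit of $U$ lies in $\Theta$. If a semipositive constant $(1,1)$-form has $U$ in its kernel, and its class is a real combination of the components of $\Theta$, then it is zero.

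**(H4)** On $Z$ we have $f^\beta=(1,U\zeta_1,\dots,U\zeta_n)$. Here the $\zeta_j$ are functions of $s\in\mathbb C^n$, holomorphic off $\Theta$, which change by constants (their periods) under $\Lambda$. The periods of $\zeta_1,\dots,\zeta_n,s_1,\dots,s_n$ form a basis of $\operatorname{Hom}(\Lambda,\mathbb C)$. Whenever $\vartheta=\sum_j(c_j\zeta_j+c_j's_j)$ has fixed periods in $2\pi i\mathbb Z$, the following form in $b$ is closed:
$$\kappa=\Big(\sum_{j=1}^n c_j'\,Us_j\Big)db_0+\sum_{j=1}^nc_j\,db_j .$$

Note that $\kappa(f^\beta)=U\vartheta$.

**Theorem 2.1.** *Assume (H1)–(H4). There are a point $x^*$, a ball $\mathcal O$ and constants $c,r_0>0$ such that, for $r\ge r_0$, every $v_r$-invariant divisor $D$ in $\mathbb C^{2n+1}$ satisfies*
$$\int_{D\cap\mathcal O}\omega^{2n}\ \ge\ c\,r^\rho\operatorname{mult}_{x^*}D .$$

**Theorem 2.2.** *Assume (H1)–(H4).*

(i) *Every meromorphic first integral of $v$ of minimal $\rho$-type is constant.*

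(ii) *Let $\Phi_1,\dots,\Phi_{2n}$ be algebraically independent entire first integrals with $\sigma_\rho(\Phi_k)<\infty$. Then the meromorphic first integrals of finite $\rho$-type form a finite extension of $\mathbb C(\Phi_1,\dots,\Phi_{2n})$.*

In the proofs $r$ is large, $\beta=\beta(r)$, and $c,C$ are positive constants independent of $r$ and $D$.

Choose a basis $\vartheta_k=\sum_j(c_{kj}\zeta_j+c'_{kj}s_j)$, $1\le k\le2n$, of the combinations with periods in $2\pi i\mathbb Z$. The matrix $(c_{kj},c'_{kj})$ is invertible. Write the corresponding forms as $\kappa_k=d_bJ_k$, with $J_k$ holomorphic in $(\beta,b)$.

The forms $\operatorname{Re}\kappa_k$ are independent on the hyperplane $db_0=0$. Indeed, a relation between them gives a real combination of the $\vartheta_k$ which is linear in $s$. Since its periods are imaginary, it vanishes. Let $B(\nu)$ be the ball of radius $\nu$ about $b^*$. We fix $\nu$ so small that (H3) and (H4) hold over $B(4\nu)$, and
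$$|\operatorname{Re}J(b)-\operatorname{Re}J(b')|\ge c|b-b'|\qquad\text{for } b,b'\in B(4\nu)\text{ with } b_0=b_0'.\tag{2.1}$$

For $\beta=0$, the union of the varieties $\mathcal A$ over $\bar B(3\nu)$ is compact, and no orbit lies in $\Theta$. Hence there are finitely many numbers $\tau_j\in\mathbb C$ and a closed ball $\mathcal K\subset\mathbb C^{2n+1}$ with the following property: for every point $a$ of this union, some $a+\tau_jU$ lies in the interior of $\mathcal K$. Let $\mathcal O$ be an open ball containing $\mathcal K$, and take $x^*\in\mathcal K$ with $I^0(x^*)=b^*$.

Put
$$\ell_k=\operatorname{Re}\big(\epsilon^{-1}J_k(I_r)-\vartheta_k\big),\qquad \omega_r=\omega+\epsilon^{-2}I_r^*\omega .$$
The functions $\ell_k$ are single-valued and pluriharmonic. By (H2) and (H4), locally uniformly,
$$v_r\big(\epsilon^{-1}J_k(I_r)-\vartheta_k\big)=\kappa_k(f^\beta)-U\vartheta_k+O(\epsilon)=O(\epsilon).\tag{2.2}$$

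Consider a slice $z=\text{const}$ near a point of $\bar{\mathcal O}$ with $I_r\in\bar B(3\nu)$. The functions $\epsilon^{-1}I_{r,j}$ and $s_j$ are coordinates on a polydisc of fixed size, and in them $\omega_r$ is uniformly comparable with the Euclidean form. Measured by $\omega_r$, the form $dI^\beta$ is $O(\epsilon)$. Therefore
$$2\partial\ell_k=\sum_jc_{kj}\big(\epsilon^{-1}dI_{r,j}-d\zeta_j\big)-\sum_jc'_{kj}\,ds_j+O(\epsilon).$$
Since $(c_{kj},c_{kj}')$ is invertible, on these slices we have
$$c\,\omega_r\le i\sum_k\partial\ell_k\wedge\bar\partial\ell_k\le C\omega_r .\tag{2.3}$$

Let $g^\tau$ be the flow of $v_r$, continued along any path from $0$ to $\tau$ for which this is possible. By (H1) the result does not depend on the path.

**Proposition 2.3.** *There is $\nu_0>0$ with the following property. Let $x\in\bar{\mathcal O}$, $I_r(x)\in\bar B(3\nu)$ and $|\tau|\le1+2\max|\tau_j|$.*

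(a) *For some $j$, the point $g^{\tau+\tau_j}(x)$ is defined and lies in $\mathcal K$.*

(b) *If $g^\tau(x)$ is defined and lies in $\bar{\mathcal O}$, then $g^\tau$ is defined and bounded by $C$ on the Euclidean ball of radius $\nu_0$ about $x$. On that ball,*
$$|I_r\circ g^\tau-I_r|+|\ell\circ g^\tau-\ell|\le C\epsilon .$$

*Proof.* By compactness it is enough to consider a sequence with $r\to\infty$, $x\to a\in Z$ and $\tau\to\tau_*$, where $Z$ is a fibre of $I^0$. The times at which the orbit of $a$ meets $\Theta$ form a discrete set.

If $a+\tau_*U\notin\Theta$, join $0$ to $\tau_*$ by a path avoiding this set. Along the path, the flows of $v_r$ converge to that of $v^0$ on a fixed neighbourhood of $a$. Integrating $v_rI_r=O(\epsilon)$ and (2.2) gives the estimates in (b). The same convergence at a suitable time $\tau_*+\tau_j$ gives (a).

It remains to exclude $a+\tau_*U\in\Theta$ in (b). Since $g^\tau(x)\in\bar{\mathcal O}$, the solutions are uniformly bounded on a fixed disc about $\tau_*$. At times $\tau'\ne\tau_*$ near $\tau_*$ they converge to $a+\tau'U$, by (H1) and the previous paragraph. But these points tend to infinity as $\tau'\to\tau_*$, because $Z$ is closed in $\mathbb C^{2n+1}$. ∎

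The trivial bound is $\omega_r^{2n}\le C\epsilon^{-2n-2}\omega^{2n}$ on $\mathcal O$. For invariant divisors one gains a factor $\epsilon^2$.

**Proposition 2.4.** *Every $v_r$-invariant divisor $D$ satisfies*
$$\int_{D\cap\mathcal O\cap I_r^{-1}B(2\nu)}\omega_r^{2n}\le C\epsilon^{-2n}\int_{D\cap\mathcal O}\omega^{2n}.$$

*Proof.* Let $\Gamma$ be the set of points of the grid $\frac{\epsilon}{2n+2}\mathbb Z^{2n+2}$ in $\bar B(3\nu)$. For $b\in\Gamma$ put
$$Q_b=\{x\in\mathcal O:|I_r(x)-b|<\epsilon\},\qquad m(b)=\int_{D\cap Q_b}\omega_r^{2n},\qquad m_0(b)=\epsilon^{-2n}\int_{D\cap Q_b}\omega^{2n}.$$
We claim that for $b'\in\Gamma\cap B(5\nu/2)$,
$$\max_{b\in\Gamma}e^{-|b-b'|/\epsilon}m(b)\le C\max_{b\in\Gamma}e^{-|b-b'|/(2\epsilon)}m_0(b).\tag{2.4}$$
Summing over $b'$ then gives $\sum m(b')\le C\sum m_0(b)$. This proves the proposition, since the sets $Q_b$ have bounded overlap.

Suppose that the ratio of the two maxima in (2.4) tends to infinity along a sequence with $r\to\infty$. Let $b''$ realize the left maximum. From $m\le C\epsilon^{-2}m_0$ we get $|b''-b'|=O(\epsilon\log r)$, so we may assume that $b''$ converges to a point of $B(3\nu)$. Moreover, for all $b\in\Gamma$,
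$$m(b)\le e^{|b-b''|/\epsilon}m(b''),\qquad m_0(b)\le o(1)\,e^{|b-b''|/\epsilon}m(b'').\tag{2.5}$$

Let $Z$ be the fibre of $I^0$ over the limit point. As a closed submanifold of $\mathbb C^{2n+1}$, it admits a holomorphic retraction $\pi_Z$ from a neighbourhood [7]. The functions
$$y=(I_r-b'')/\epsilon,\qquad a=\pi_Z(x)$$
are coordinates on domains which exhaust $\mathbb C^{n+1}\times Z$. In these coordinates $v_r$ converges locally uniformly to
$$V=f^0(a)\cdot\partial_y+U .$$

Consider the currents $[D]/m(b'')$. By (2.5), their masses are locally bounded over $Z\cap\mathcal O$. The flow of $V$ carries every point into this region, and $D$ is invariant, so the masses are locally bounded everywhere. A subsequence therefore converges to a closed positive current $T$ with $\iota_VT=0$.

The limit $T$ is nonzero, because the sets $Q_{b''}$ stay in a fixed compact set. It is exact, because every divisor in $\mathbb C^{2n+1}$ is principal.

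The quantity $m_0$ dominates the trace of $[D]$ in the $y$-directions. By (2.5), this trace vanishes for $T$ over $Z\cap\mathcal O$. Positivity then gives $\iota_{\partial/\partial y_j}T=0$ there. The fields $\partial/\partial y_j$ commute with $V$, so the same holds everywhere. Thus $T$ is the pull-back of an exact positive current $T'$ on $Z$ with $\iota_UT'=0$.

Every orbit of $U$ meets $\Theta$ at a discrete set of times, whose complement is connected. Translation along $U$ therefore extends $T'$ unambiguously to a closed positive $U$-invariant current on $\mathcal A$, still annihilated by $\iota_U$. Its class vanishes on $Z$, so it is a real combination of the components of $\Theta$. Averaging over all translations gives a semipositive constant form in the same class, with $U$ in its kernel. This form is zero by (H3). Hence $T=0$, a contradiction. ∎

*Proof of Theorem 2.1.* Let $|z_0-b_0^*|\le\nu_1$, where $\nu_1$ is a small constant. Move from $b_0^*$ to $z_0$ in at most $\nu_1/\epsilon+1$ steps of length at most $\epsilon$, and apply Proposition 2.3 at each step. Each step changes $I_r$ by $O(\epsilon)$. So the solution through $x^*$ reaches a point $p\in\mathcal K$ with $I_r(p)\in B(\nu/4)$, lying in one of the slices
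$$W_j=\{x\in\mathcal O:\ z=z_0+\epsilon\tau_j,\ I_r(x)\in B(2\nu)\}.$$

Glue these slices by identifying points on the same solution. By (H1), no two points of one slice are identified. By Proposition 2.3(b), the identifications are local biholomorphisms with closed graphs. We obtain a complex manifold $\mathcal S$ of dimension $2n$. The divisor $D$ induces a divisor $D_{\mathcal S}$ on it, whose multiplicity at $p$ is $\operatorname{mult}_{x^*}D$. Let $\mathcal S'\subset\mathcal S$ be the image of the parts of the slices where $I_r\in B(\nu)$.

Fix a smooth function $\chi\ge0$ with compact support in $\mathcal O$, equal to $1$ on $\mathcal K$. Let $\chi_j$ be its restriction to $W_j$, extended by zero. By Proposition 2.3, on $\mathcal S'$ we have $\sum\chi_j\ge1$, and the $\chi_j$ are smooth with bounded Euclidean derivatives in every slice. Define
$$t=\frac{\sum_j\chi_j\,\ell|_{W_j}}{\sum_j\chi_j}+\text{const}\colon\ \mathcal S'\to\mathbb R^{2n},\qquad t(p)=0 .$$
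The differences $\ell|_{W_j}-\ell|_{W_{j'}}$ are pluriharmonic and $O(\epsilon)$ on balls of fixed radius. So in every slice $t$ differs from $\ell+\text{const}$ by $O(\epsilon)$ in the Euclidean $C^2$ norm. By (2.3), the form $\omega_t=i\sum\partial t_k\wedge\bar\partial t_k$ is comparable with $\omega_r$, and
$$\pm\, i\sum_k e_k\,\partial\bar\partial t_k\le C_1\epsilon|e|\,\omega_t\qquad(e\in\mathbb R^{2n}).\tag{2.6}$$

Fix a small constant $\nu_2\le1/(2C_1)$. By (2.1), we have $I_r\in B(\nu/3)$ on the set $\mathcal N=\{|t|\le\nu_2/\epsilon\}$. By Proposition 2.3, $\mathcal N$ is covered by the compact sets $W_j\cap\mathcal K\cap I_r^{-1}\bar B(\nu/2)$. Hence $\mathcal N$ is compact.

On $\mathcal N$ put
$$\varphi_1=\sqrt{1+|t|^2}+C_1\epsilon|t|^2,\qquad\varphi_2=\psi(\epsilon|t|/\nu_2)\,\varphi_1,$$
where $\psi$ is smooth, vanishes on $[0,1/3]$ and equals $1$ on $[2/3,\infty)$. As a function of $t$, $\varphi_1$ has gradient at most $2$ and Hessian at least $(1+|t|^2)^{-3/2}+2C_1\epsilon$. The function $\varphi_2$ has gradient $O(1)$ and Hessian $O(\epsilon)$. So (2.6) gives
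$$i\partial\bar\partial\varphi_1\ge(1+|t|^2)^{-3/2}\omega_t,\qquad\pm\, i\partial\bar\partial\varphi_2\le C\epsilon\,\omega_t .$$

The two functions agree near the boundary of $\mathcal N$. Lelong's inequality at $p$, followed by Stokes' theorem, yields
$$c\operatorname{mult}_{x^*}D\le\int_{D_{\mathcal S}\cap\mathcal N}(i\partial\bar\partial\varphi_1)^{2n-1}=\int_{D_{\mathcal S}\cap\mathcal N}(i\partial\bar\partial\varphi_2)^{2n-1}\le C\epsilon^{2n-1}\sum_j\int_{D\cap W_j}\omega_r^{2n-1}.$$
The constants do not depend on $z_0$. Integrate over $z_0$, and use $i\,dz\wedge d\bar z\le C\epsilon^2\omega_r$ and Proposition 2.4:
$$\operatorname{mult}_{x^*}D\le C\epsilon^{2n+1}\int_{D\cap\mathcal O\cap I_r^{-1}B(2\nu)}\omega_r^{2n}\le C\epsilon\int_{D\cap\mathcal O}\omega^{2n}.\qquad∎$$

*Proof of Theorem 2.2.* Let $\mathcal F$ be a finite-dimensional space of first integrals $\Phi=G/G_0$, where $G_0$ is a fixed entire function and the numerators are entire with $\sigma_\rho(G)\le\sigma$. We show that
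$$\dim\mathcal F\le\binom{\lfloor C_0\sigma\rfloor+2n}{2n},\tag{2.7}$$
with $C_0$ depending only on $v$.

Let $D_0$ be the least common polar divisor of $\mathcal F$. For $\Phi\ne0$, the divisor $D_\Phi=\operatorname{div}\Phi+D_0$ is effective, invariant and at most $\operatorname{div}G$. Normalize $M(1,G)=1$. Jensen's formula gives
$$\int_{\delta_r^{-1}D_\Phi\cap\mathcal O}\omega^{2n}\le C\log\frac{M(Cr,G)}{M(r,G)}\le(C'\sigma+o(1))\,r^\rho,$$
uniformly in $\Phi$. By Theorem 2.1, for one sufficiently large $r$, all the divisors $D_\Phi$ have multiplicity at most $\lfloor C_0\sigma\rfloor$ at $\delta_rx^*$.

Near this point, $D_0$ has an equation $h$ which is a local first integral. The functions $h\Phi$ are holomorphic functions of $2n$ transversal variables. By the multiplicity bound, they are determined by their jets of order $\lfloor C_0\sigma\rfloor$. This proves (2.7).

For (i), apply (2.7) with $\sigma=0$ to the span of $1$ and $\Phi$.

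For (ii), let $\sigma_1=\max\sigma_\rho(\Phi_k)$. Let $\Phi$ be a first integral of finite type such that $1,\Phi,\dots,\Phi^{e-1}$ are linearly independent over $\mathbb C(\Phi_1,\dots,\Phi_{2n})$. Multiply these powers by the monomials of degree at most $d$ in the $\Phi_k$. The products span a space of dimension $e\binom{d+2n}{2n}$, for which $\sigma=d\sigma_1+O(1)$. Letting $d\to\infty$ in (2.7) gives $e\le(C_0\sigma_1)^{2n}$. So all the degrees are bounded, and the primitive element theorem finishes the proof. ∎

## 3 Proof of Theorem 1.1

A translation of $z$ does not affect the growth classes, so we take $\alpha=0$. We check (H1)–(H4) with $n=2$, $\rho=5$ and no parameter $\beta$. Condition (H1) is a part of the Painlevé property, and Proposition 4.1 gives a direct proof of it.

Put $\gamma_0=\gamma+\lambda/2$. Then $v_r=v^0+\epsilon(\partial_z-\gamma_0\partial_{p_1})$, where $v^0$ is the system
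$$z'=0,\qquad q_1'=q_2-q_1^2,\qquad q_2'=p_2,\qquad p_1'=2p_1q_1,\qquad p_2'=\tfrac12q_2^2-p_1-\tfrac12\lambda z .$$
Let $H^0=H-\gamma_0q_1$ and $\Delta=q_1p_2-\frac12q_2^2+\frac13p_1+\frac12\lambda z$. Differentiation gives
$$v^0H^0=0,\qquad v^0\Delta=-q_1\Delta,\qquad v^0(p_2\Delta)=-\Delta^2-\tfrac23p_1\Delta .$$
Hence (H2) holds with
$$I_r=\big(z,\ H^0+\epsilon\gamma_0q_1,\ p_1\Delta^2-\epsilon\gamma_0p_2\Delta\big),\qquad I^0=(z,H^0,p_1\Delta^2),\qquad f^0=\big(1,\ \tfrac12\lambda q_2,\ \lambda p_1\Delta\big).$$

To describe the fibres we use the substitution which reduces the case $\gamma_0=0$ to two copies of $\mathrm P_{\rm I}$ [5, 11]:
$$q_1=\frac{Y_1'-Y_2'}{Y_1-Y_2},\qquad q_2=Y_1+Y_2,\qquad p_1=-\tfrac12(Y_1-Y_2)^2,\qquad p_2=Y_1'+Y_2'.$$
It is an unramified double covering of $\{p_1\ne0\}$ by $\{Y_1\ne Y_2\}$. It turns $v^0$ into $Y_k''=Y_k^2-\lambda z/4$, $k=1,2$, with energies $h_k=\frac12Y_k'^2-\frac13Y_k^3+\frac14\lambda zY_k$. One finds
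$$H^0=2(h_1+h_2),\qquad(Y_1-Y_2)\Delta=2(h_1-h_2),\qquad p_1\Delta^2=-2(h_1-h_2)^2 .$$

Choose $b^*$ so that $h_1\ne h_2$ and the elliptic curves $E_k$ with invariants $g_2=\lambda z/12$, $g_3=-h_k/18$ are smooth. Nearby values $b$ are regular, and $(z,h_1,h_2)$ are coordinates on the base. The deck transformation exchanges $h_1$ and $h_2$. Therefore
$$Z=(E_1\times E_2)\setminus\Theta,\qquad Y_k=6\wp(s_k),\qquad U=\partial_{s_1}+\partial_{s_2},$$
where $\Theta$ consists of $\{0\}\times E_2$, $E_1\times\{0\}$ and the curve $Y_1=Y_2$.

No orbit lies in the first two curves. An orbit in the third would force $h_1=h_2$. The third curve is irreducible, because the double coverings $Y_k\colon E_k\to\mathbb P^1$ have different branch loci. It is the preimage of the diagonal of $\mathbb P^1\times\mathbb P^1$, so its class is a combination of the first two.

The forms allowed in (H3) are therefore $ia_1\,ds_1\wedge d\bar s_1+ia_2\,ds_2\wedge d\bar s_2$. Such a form has $U$ in its kernel only if it is zero. This proves (H3).

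In the base coordinates $(z,h_1,h_2)$ we have $f^0=(1,\lambda Y_1/4,\lambda Y_2/4)$. So we may take $\zeta_k=-\frac32\lambda\,\zeta(s_k)$, where $\zeta$ is the Weierstrass function of $E_k$. Since $\lambda\ne0$, Legendre's relation shows that the periods form a basis. It also shows that the combinations with periods in $2\pi i\mathbb Z$ are generated by
$$\vartheta=\varpi\,\zeta(s_k)-\eta\, s_k,\qquad\varpi=\oint ds_k,\qquad\eta=-\oint\wp(s_k)\,ds_k,$$
taken over the cycles of $E_1$ and $E_2$. The corresponding form is
$$\kappa=-\frac{2\varpi}{3\lambda}\,dh_k-\eta\,dz=-\frac2{3\lambda}\,d\oint Y_k'\,dY_k .$$
This proves (H4).

Now let $\Phi=G_1/G_2$ be a first integral of $\hat H$, with $\sigma_5(G_1)=\sigma_5(G_2)=0$. For all $E$ outside a discrete set, the substitution $F=E-H$ turns $\Phi$ into a meromorphic first integral of $v$. It has minimal type, because $H$ has weighted degree $6$. By Theorem 2.2(i) it is constant. Thus $\Phi$ depends only on $\hat H$. ∎

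The second Hamiltonian form of (1.1) used in [4] differs from (1.2) by a polynomial change of the phase variables which respects the weights. The theorem therefore holds for it as well.

## 4 Stokes matrices

We treat (1.1) and the $\mathrm P_{\rm II}$-hierarchy together, in the coordinates $x=(z,w,\dots,w^{(2n-1)})$, where $w^{(j)}$ has weight $j+1$. For (1.1), these coordinates define the same growth classes as $(z,q,p)$.

Let $N\in\{2,3\}$ be prime to $\rho$. Let $\mathsf C=E_{12}+\dots+E_{N1}$ be the cyclic permutation matrix, and let $\mathsf h$ be a constant traceless diagonal matrix. We consider a linear system
$$\mu\,\partial_\mu\Psi=A\Psi,\qquad A=\sum_{j=0}^\rho A_j(x)\mu^j,\qquad\operatorname{tr}A=0,\tag{4.1}$$
with the following properties.

**(L1)** $vA=\mu\mathsf C+[B,A]$, where $B=\mu\mathsf C+w\mathsf h$.

**(L2)** $A_j$ is a polynomial of weighted degree at most $\rho-j$. The matrix $A_0$ is constant, and $A_\rho$ is a nonzero multiple of $\mathsf C^\rho$.

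**(L3)** $A-z\mu\mathsf C$ does not depend on $z$, and $w,\dots,w^{(2n-1)}$ are polynomials in its coefficients.

For (1.1) with $\alpha=0$, such a system comes from the scattering problem of Fordy and Gibbons [9]. Take $N=3$, $\mathsf h=\operatorname{diag}(-1,0,1)$, $y=w'+w^2$, $\phi=3wy'-y''-y^2$, and
$$\begin{aligned}\lambda A={}&9\mu^5\mathsf C^2+9w\mu^4\operatorname{diag}(-1,1,0)\,\mathsf C+3y\mu^3\operatorname{diag}(1,-2,1)+3y'\mu^2\operatorname{diag}(0,1,-1)\,\mathsf C^2\\&+\mu\operatorname{diag}(\phi,\phi,2y''-y^2)\,\mathsf C+\lambda z\mu\,\mathsf C-\gamma\,\mathsf h .\end{aligned}\tag{4.2}$$
To check (L1), use $\mathsf C\operatorname{diag}(d_1,d_2,d_3)=\operatorname{diag}(d_2,d_3,d_1)\,\mathsf C$. All coefficients agree identically, except that of $\mu$. That coefficient gives
$$\Big(\frac d{dz}-2w\Big)\Big(y''-\frac{y^2}2\Big)=\lambda zw+\gamma,$$
which is (1.1). Properties (L2) and (L3) can be read off (4.2).

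From now on we work in an eigenbasis of $\mathsf C$. In it $\mathsf h$ has zero diagonal, and $A_\rho$ is diagonal with distinct eigenvalues. Comparing coefficients, we find unique off-diagonal matrices $T_j$ and diagonal matrices $\Omega_j$ such that
$$T=1+\sum_{j=1}^\rho T_j\mu^{-j},\qquad\Omega=\sum_{j=1}^\rho\Omega_j\mu^j+\Omega_0\log\mu,\qquad AT-T\mu\,\partial_\mu\Omega=O(\mu^{-1}).$$
The matrices $T_j$ and $\Omega_j$ are polynomials in $x$, of weighted degrees at most $j$ and $\rho-j$ respectively.

Let $\theta_l=\theta_0+2\pi l/(N\rho)$ be the directions in which an eigenvalue of $A_\rho\mu^\rho$ is negative. Let $\Sigma_l$ be a slight enlargement of the sector
$$-5\pi/12\le\rho(\arg\mu-\theta_l)\le7\pi/12 .$$
These sectors cover all directions, and each contains exactly one Stokes ray for every pair of eigenvalues. Since $N\le3$, each eigenvalue of $A_\rho\mu^\rho$ has strictly the smallest real part on some ray of $\Sigma_l$.

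By the classical theory [12, 19], (4.1) has a unique solution with
$$\Psi_l=\big(1+G_1\mu^{-1}+O(\mu^{-2})\big)e^{\Omega}\qquad\text{in }\Sigma_l .$$
It is entire in $x$, and the expansion is locally uniform in $x$. The Stokes matrices are $S_l=\Psi_l^{-1}\Psi_{l+1}$, $1\le l\le N\rho$, and their entries are the Stokes multipliers. The next statement is the standard isomonodromy argument [8, 12].

**Proposition 4.1.** *The Stokes multipliers and the coefficients of $\Omega-z\mu\mathsf C$ are first integrals of $v$, and (H1) holds.*

*Proof.* By (L1), the matrix $K_l=\Psi_l^{-1}(v-B)\Psi_l$ does not depend on $\mu$. In $\Sigma_l$,
$$e^\Omega K_le^{-\Omega}=v\Omega-\mu\mathsf C-w\mathsf h-[\mathsf C,G_1]+O(\mu^{-1}).$$
Each exponential off the diagonal grows along some ray of $\Sigma_l$, so $K_l$ is diagonal. Taking diagonal parts gives $K_l=0$ and $v\Omega=\mu\mathsf C$. Hence $v\Psi_l=B\Psi_l$ and $vS_l=0$.

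Suppose that continuation along a closed path takes $x$ to $x'$. Then $\Psi_l(x')\Psi_l(x)^{-1}$ is the transport matrix of $d/dz-B$ along the path. It is entire in $\mu$ and independent of $l$. Since $\Omega(x')=\Omega(x)$, it tends to $1$ as $\mu\to\infty$, so it equals $1$. Thus $A(x')=A(x)$, and $x'=x$ by (L3). ∎

Assume now that (H2)–(H4) hold too. By Theorem 2.2(i), the polynomial first integrals in Proposition 4.1 are constant. So $\Omega-z\mu\mathsf C$ does not depend on $x$.

**Proposition 4.2.** *We have $\|S_l(x)\|\le\exp(Cr^\rho)$ for $\|x\|\le r$ and $r\ge1$.*

*Proof.* Let $|\mu|\ge C_2r$, with $C_2$ large. By the bounds on the weighted degrees, $\|T-1\|\le1/2$, and $T^{-1}\Psi_l$ solves a system with matrix
$$\partial_\mu\Omega+\mathcal R,\qquad\|\mathcal R\|\le Cr^{\rho+1}|\mu|^{-2}.$$
Fix $j$, and take a ray of $\Sigma_l$ on which the $j$-th eigenvalue has strictly the smallest real part. If $C_2$ is large, every $\operatorname{Re}(\Omega_{kk}-\Omega_{jj})$ is non-decreasing along this ray.

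Let $X$ be the $j$-th column of $T^{-1}\Psi_le^{-\Omega}$. Then $d|X|/d|\mu|\ge-\|\mathcal R\|\,|X|$, and $|X|\to1$ at infinity. So $|X|\le\exp(Cr^\rho)$ at $|\mu|=C_2r$, and a bound of the same form holds there for the $j$-th column of $\Psi_l$.

On the circle $|\mu|=C_2r$ we have $\|A\|\le Cr^\rho$. Gronwall's inequality carries the bounds for all columns of $\Psi_l$ and $\Psi_{l+1}$ to one point of the circle. Since $\det\Psi_l=1$, the claim follows. ∎

**Proposition 4.3.** *Among the Stokes multipliers there are $2n$ functionally independent ones.*

*Proof.* Take a point with $w=\dots=w^{(2n-1)}=0$ and $|z|$ large. Let a dot denote the derivative along a tangent vector with $\dot z=0$ and $\dot S_l=0$ for all $l$. We must show that this vector is zero.

Since $\dot\Omega=0$, the matrix $M=\dot\Psi_l\Psi_l^{-1}$ is independent of $l$, single-valued on $\mathbb C^*$ and $O(\mu^{-1})$ at infinity. It satisfies
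$$\mu\,\partial_\mu M=\dot A+[A,M].$$
The singularity at $0$ is Fuchsian, so $M$ has at most a pole there. If the pole has order $k\ge1$, then $-k$ is an eigenvalue of $\operatorname{ad}A_0$. Thus we can write $M=\sum_{j=1}^{k_0}M_j(z\mu)^{-j}$, with $k_0$ independent of the point. Put $M_j=0$ for all other $j$. Since $\dot A_0=0$,
$$-jM_j=\sum_{k\ge0}z^{-k}[A_k,M_{j+k}],\qquad0\le j\le k_0 .\tag{4.3}$$

By (L3), as $z\to\infty$ this linear system tends to
$$-jM_j=[A_0,M_j]+[\mathsf C,M_{j+1}].$$
The limit system has only the zero solution. Indeed, let $j\ge1$ be the least index with $M_j\ne0$. Equation $j-1$ shows that $M_j$ is diagonal, and then the diagonal part of equation $j$ gives $jM_j=0$.

So (4.3) has only the zero solution for large $|z|$. Hence $M=0$ and $\dot A=0$, and the tangent vector vanishes by (L3). ∎

No non-resonance assumption on $A_0$ was needed. Applying Propositions 4.1–4.3 to (4.2), and then Theorem 2.2(ii), proves Theorem 1.2.

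## 5 Non-integrability of all members of the $\mathrm P_{\rm II}$-hierarchy

Put $\partial=d/dz$, $u=w'-w^2$, and
$$\mathcal D=\partial^3+4u\partial+2u'=(\partial-2w)\,\partial\,(\partial+2w).$$
The Lenard polynomials are defined by $\mathcal L_0=\frac12$ and $\mathcal L_{j+1}'=\mathcal D\mathcal L_j$, with zero constants of integration. Equivalently, $\mathcal L=\sum_{j\ge0}\mathcal L_j\xi^{-j}$ is the unique series with leading term $\frac12$ which satisfies
$$2\mathcal L\mathcal L''-\mathcal L'^2+(4u-\xi)\mathcal L^2=-\xi/4 .\tag{5.1}$$
The $n$-th member of the hierarchy is [14]
$$\mathrm P_{\rm II}^{(n)}\colon\qquad(\partial+2w)\sum_{l=1}^n\beta_l\mathcal L_l=zw+\alpha_n,\qquad\beta_n=1 .$$
We give $w^{(j)}$ the weight $j+1$ and $z$ the weight $2n$, so that $\rho=2n+1$.

Rescaling replaces $\beta_l$ by $\beta_lr^{2l-2n}$, $\alpha_n$ by $\epsilon\alpha_n$, and $z'=1$ by $z'=\epsilon$. We keep the notation $\beta=(\beta_1,\dots,\beta_{n-1})$ for the rescaled parameters, and a prime for $v_r$. The field $v^\beta$ is obtained by setting $\epsilon=0$.

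Let $\Pi=\sum_l\beta_l\xi^l-z$, and let $R=\sum_{j=0}^nR_j\xi^j$ be the polynomial part of $\Pi\mathcal L$. The equation becomes $(\partial+2w)R_0=\epsilon(\alpha_n-\frac12)$. Hence $\mathcal DR_0=0$, and the Lenard recursion gives
$$\mathcal DR-\xi R'=\epsilon\xi/2 .\tag{5.2}$$
Consequently
$$Q=2RR''-R'^2+(4u-\xi)R^2=\sum_jQ_j\xi^j\qquad\text{satisfies}\qquad Q'=\epsilon\,\xi R .$$
So (H2) holds with $I_r=(z,Q_1,\dots,Q_n)$ and $f^\beta=(1,R_0,\dots,R_{n-1})$.

Next we describe the fibres, so let $\epsilon=0$. Put $P=-4Q$. From (5.1) and $R_0'=-2wR_0$ we get
$$P=\xi\,\Pi^2+O(\xi^n),\qquad P(0)=0 .\tag{5.3}$$
Thus $P$ is determined by $\beta$ and $b=(z,Q_1,\dots,Q_n)$. For fixed $\beta$,
$$dP=-2\xi^{n+1}db_0-4\sum_{j=1}^n\xi^j\,db_j .\tag{5.4}$$
Choose $b^*$ so that $P=\xi^{2n+1}+\xi$ at $(0,b^*)$. Then $P$ has simple roots for all nearby $(\beta,b)$.

The polynomials $\mathcal U=2R$, $\mathcal V=2R'$ and $\mathcal W=2(\xi-4u)R-4R''$ satisfy $\mathcal V^2+\mathcal U\mathcal W=P$ and
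$$\mathcal U'=\mathcal V,\qquad\mathcal V'=\tfrac12\big((\xi-4u)\mathcal U-\mathcal W\big),\qquad\mathcal W'=-(\xi-4u)\mathcal V .\tag{5.5}$$
Here $\mathcal U$ and $\mathcal W$ are monic of degrees $n$ and $n+1$, and $\deg\mathcal V<n$. The number $4u$ is the subleading coefficient of $\mathcal U$ minus that of $\mathcal W$.

This is Mumford's system [16, Chapter IIIa, §§1–3]. When $P$ has simple roots, such triples form a regular fibre of the map $(\mathcal U,\mathcal V,\mathcal W)\mapsto P$. The divisor $\{\mathcal U=0,\ Y=2\mathcal V\}$ identifies this fibre with $\mathcal A\setminus\Theta_0$, where $\mathcal A$ is the Jacobian of $Y^2=4P(\xi)$ and $\Theta_0$ is its theta divisor. In the coordinates given by $ds_j=\xi^{j-1}d\xi/Y$, the flow (5.5) is $U=-\frac12\partial/\partial s_n$.

Our fibre $Z$ is exactly the part where $\mathcal U(0)\ne0$. Indeed, $R_0=0$ would give $R_0'=R_0''=0$, and then $\xi^2$ would divide $P$.

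Conversely, take a triple with $\mathcal U(0)\neq0$, let it evolve by (5.5), and put $w=-\mathcal V(0)/(2\mathcal U(0))$. The condition $P(0)=0$ gives $w'-w^2=u$. Uniqueness in (5.1) gives $\mathcal U/2=(P/\xi)^{1/2}\mathcal L$, which equals $R$ by (5.3). So $w$ solves $R_0'+2wR_0=0$, and its jet is the required point of $Z$. This inverse construction is holomorphic as $b$ varies, so $b$ is a regular value.

Since $\xi=0$ is a branch point, the locus $\mathcal U(0)=0$ is a translate of $\Theta_0$. Both components of $\Theta$ therefore have the class of the principal polarization. This class is positive definite, so the last requirement in (H3) holds.

To see that no orbit lies in $\Theta_0$, stratify it by the degree $k<n$ of the reduced divisor $\sum_{i=1}^k(\xi_i,Y_i)$. The differential $\xi^{n-1-k}\prod_i(\xi-\xi_i)\,d\xi/Y$ annihilates the tangent space of the stratum, but does not annihilate $U$. So $U$ is nowhere tangent to a stratum. The same holds for the translate, and (H3) follows.

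For (H4) we use the Kleinian functions $\hat\zeta_j=\partial\log\sigma/\partial s_j$ and $\wp_{jk}=-\partial\hat\zeta_j/\partial s_k$. The solution of the Jacobi inversion problem [2, Theorem 2.2] is
$$\mathcal U=\xi^n-\sum_{j=1}^n\wp_{jn}\,\xi^{j-1}.$$
Hence $R_{j-1}=U\zeta_j$ with $\zeta_j=-\hat\zeta_j$.

For a cycle on the curve, let $\varpi_j$ and $\eta_j$ be the periods of $s_j$ and $\hat\zeta_j$. In particular $\eta_n=-\oint\xi^nd\xi/Y$ [2, (1.3)]. By the generalized Legendre relation [2, Lemma 1.1], the periods form a basis, and the combinations with periods in $2\pi i\mathbb Z$ are $\vartheta=\sum_j(\varpi_j\hat\zeta_j-\eta_js_j)$. By (5.4),
$$\kappa=\tfrac12\eta_n\,db_0-\sum_{j=1}^n\varpi_j\,db_j=\tfrac18\,d\oint Y\,\frac{d\xi}{\xi}.$$
This proves (H4).

Finally we return to the unscaled equation, so $\epsilon=1$. Its Lax pair [8, 14] can be written in the form of Section 4. Take $N=2$, $\mathsf h=\operatorname{diag}(1,-1)$, $\xi=4\mu^2$, and
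$$A=\begin{pmatrix}a&-2\mu R-a'/\mu\\-2\mu R&-a\end{pmatrix},\qquad a=-R'-2wR-\tfrac12 .$$
At $\mu=0$ we have $a=-\alpha_n$. So $A$ is a polynomial in $\mu$, with $A_0=-\alpha_n\mathsf h$ and $A_\rho=-4^n\mathsf C$, and (L2) holds. Three entries of (L1) are identities, and the upper right one is (5.2).

The variable $z$ enters $A$ only through the term $-z/2$ of $R_0$. The coefficients of $a$ and $R$ determine $w,w',\dots,w^{(2n-1)}$ one after another. This gives (L3). Proposition 4.1 now supplies (H1), so Theorem 2.2 and Propositions 4.2 and 4.3 apply.

The canonical coordinates and the Hamiltonian $H^{(n)}$ of Mazzocco and Mo [14] are rational functions of $z,w,\dots,w^{(2n-1)}$. Restricting to the levels of $H^{(n)}+F$, as at the end of Section 3, gives the last part of our result.

**Theorem 5.1.** *Let $n\ge1$, and let $\alpha_n,\beta_1,\dots,\beta_{n-1}$ be arbitrary.*

(i) *Every meromorphic first integral of $\mathrm P_{\rm II}^{(n)}$ of minimal $(2n+1)$-type is constant.*

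(ii) *The Stokes multipliers are entire first integrals of finite $(2n+1)$-type, and $2n$ of them are functionally independent. The field of all meromorphic first integrals of finite $(2n+1)$-type is a finite extension of the field that they generate.*

(iii) *Every rational first integral of the autonomous system with Hamiltonian $H^{(n)}+F$ is a function of that Hamiltonian. In particular, no member of the hierarchy is Liouville integrable by rational functions.*
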